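\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{propos}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\title{Quadratic Cohomology and the Homology of Systems of Quadratic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that Agrachev's quadratic cohomology, after a necessary correction at triple eigenvalues, is the homology of the corresponding system of inequalities, and that its spectral sequence is the one of Agrachev and Lerario. This determines all differentials of the latter. We extend the computation to arbitrary continuous families of forms and to integral and twisted coefficients, and we show that the axioms of quadratic cohomology have only one solution.
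\end{abstract}

\section{Introduction}

A system of quadratic inequalities in many variables can be studied through the linear combinations of its forms. Their coefficients, the Lagrange multipliers, range over a space $V$ whose dimension is at most the number of inequalities, and we get a family $v\mapsto f_v$ of quadratic forms on $\R^{N+1}$. Up to a reversal of the grading, the homology modulo 2 of the set of solutions in $\P^N=\R P^N$ is
$$
H_\Q(f)=H^\cdot(V\times\P^N,B),\qquad B=\{(v,x): f_v(x)>0\}.
$$
The problem is to compute this group without leaving $V$.

Let $\lambda_1\ge\cdots\ge\lambda_{N+1}$ be the eigenvalues of $f_v$. Put $V^j=\{\lambda_j>0\}$ and $\Sigma_j=\{\lambda_j=\lambda_{j+1}\}$. Agrachev and Lerario \cite{AgLe}, continuing \cite{Ag88}, constructed a spectral sequence $F^r$ converging to $H_\Q(f)$, with $F^2_{i,j}=H^i(V,V^{j+1})$. They showed that $d_2$ is multiplication by the class $l^j$ of the codimension 2 cycle $\Sigma_j$, and they computed higher differentials for families of constant index. The algorithm of \cite{BPR} finds rational Betti numbers by a different route, refining cell decompositions of the fibers.

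In \cite{Ag} Agrachev started from the other end. He defined a complex with differential $\delta+l^j$, whose spectral sequence $E^r$ has Massey products as its differentials. His main theorem says that its cohomology $\hat H_\Q$ satisfies the same axioms as $H_\Q$. He left open whether $E^r=F^r$, and he raised the issue of whether the axioms determine the theory. To our knowledge both questions have remained open.

We answer both in the affirmative. A correction comes first: the ``adapted'' simplices used in \cite{Ag} do not compute singular homology near a triple eigenvalue (Section 8). We give two ways around this. In Section 3 we keep the two-term differential but let it cut chains geometrically by the cycles $\Sigma_j$. In Sections 4 and 5 we keep singular chains and add higher terms, whose choice does not matter. Each complex computes $H_\Q$ (Theorems 1 and 2). Each has $F^r$ as its spectral sequence (Theorem 3), so every $d_r$ in $F^r$ is the Massey product $\langle\,\cdot\,,l^j,\ldots,l^{j-r+2}\rangle$. If there are no triple eigenvalues, the second complex reduces to that of \cite{Ag}.

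Theorem 2 goes beyond the setting of \cite{Ag} in two ways. It needs no regularity or general position, and it holds with integral and twisted coefficients, in projective space and on the sphere. In Section 7 we prove that every theory satisfying the axioms is isomorphic to $H_\Q$ (Theorem 4), and likewise for many other spaces of functions. The surgery of \cite{Ag} and the exact sequence of \cite{Ag11} on which it rests are not used.

Several tools are borrowed. The chains of Section 3 are modelled on intersection homology \cite{GM}. Twisting cochains are due to Brown \cite{Br}; see \cite{Hu} for related complexes in the Morse theory of families. The hemisphere cells of an eigenframe appear in \cite{BPR}. Adding squares of new variables, as in Section 7, is the usual stabilization of generating functions \cite{Vi}.

Here is a concrete consequence. Let $f$ be a generic polynomial family on $V=\R^k$, and let $L_j$ be the bundle over $V\setminus\Sigma_j$ spanned by the first $j$ eigenvectors.

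\begin{propos}
Let $z$ be an $r$-cycle modulo 2 in $V\setminus\Sigma_j$, with $1\le r\le N+1-j$. Span $z$ by a chain in general position and intersect this chain with $\Sigma_j$. Span the resulting cycle and intersect with $\Sigma_{j+1}$, and so on. After $r$ steps we obtain a finite set, whose parity is the Stiefel--Whitney number $w_r(L_j^\perp)[z]$.
\end{propos}

For $r=2$ this is the linking phenomenon found in an example in \cite{Ag} and in band theory in \cite{AKKY}; see \cite{IG} for related recent work. The proof is in Section 8.

\section{Eigenbundles}

Put $n=N+1$. Let $\Q$ be the space of quadratic forms on $\R^n$, regarded as functions on the unit sphere and on $\P^N$. A \emph{family} is a continuous map $f:V\to\Q$. We set
$$
\Sigma_j^r=\{\lambda_j=\lambda_{j+r}\},\qquad D_j=V\setminus\Sigma_j,\qquad O_j=V^j\cap D_j,
$$
where $\Sigma_j=\Sigma_j^1$, and $\Sigma^r_j=\emptyset$ for $j+r>n$. The bundle $L_j$ is defined over $D_j$. Note that $V^j=\bigcup_{i\ge j}O_i$.

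The forms whose ordered eigenvalues have multiplicities $m_1,m_2,\ldots$ make up a submanifold of $\Q$ of codimension $\sum_i\bigl(\frac{m_i(m_i+1)}2-1\bigr)$; see \cite[Prop.~1]{Ag11}. We call $f$ \emph{generic} if $V$ is a smooth manifold and $f$, $f|_{\partial V}$ are smooth and transversal to all these submanifolds. In that case
$$
\operatorname{codim}\Sigma_j^r\ge\kappa_r=\tfrac12r(r+3),\qquad \kappa_1=2,\quad\kappa_2=5,\quad\kappa_3=9,\ \ldots
$$
The identity map of $\Q$ is a generic family.

Coefficients are taken in a commutative ring $R$ with an element $\tau$ such that $\tau^2=1$. For a space $Y$ mapped to $\P^N$ we put $C(Y;R)=R\otimes_{\Z[\pm1]}C(\tilde Y)$, where $\tilde Y$ is the induced double cover and the antipodal map acts on $R$ as $\tau$. The main cases are $\Z_2$, the ring $\Z$ with $\tau=\pm1$, and $\Z[\tau]/(\tau^2-1)$. The last gives the integral chains of $\tilde Y$ together with the involution.

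We recall the passage to systems of inequalities (cf.\ \cite{AgLe}). Let $p:\R^n\to\R^k$ be a quadratic map, $K\subset\R^k$ a closed convex cone, and $X=\{x\in\P^N:p(x)\in K\}$. Take for $V$ the relative interior of the cone $\{v:\langle v,y\rangle\le0\ \forall y\in K\}$, and put $f_v=\langle v,p\rangle-q_0$ with $q_0$ positive definite. The open set $B$ projects onto $\P^N\setminus X$ with convex fibers. Hence
$$
H_i(V\times\P^N,B;R)\cong H_i(\P^N,\P^N\setminus X;R)\cong\check H^{N-i}(X;R'), \eqno(1)
$$
where $R'$ is $R$ with $\tau$ replaced by $(-1)^n\tau$. By Sard's theorem this family is generic for almost every $q_0$, however singular the system may be.

The next lemma reduces the study of $B$ to that of projective bundles. For nonempty $S\subset\{1,\ldots,n\}$ put $O_S=\bigcap_{j\in S}O_j$.

\begin{lemma}
Suppose that for open $U\subset D_j$ we are given complexes $\K^j(U)$, increasing with $j$ and $U$, and quasi-isomorphisms $\Psi:\K^j(U)\to C(\P(L_j)|_U;R)$ compatible with the inclusions. Let $\mathcal T$ be the total complex of the Mayer--Vietoris double complex $\bigoplus_S\K^{\min S}(O_S)$. Then $\Psi$ induces a quasi-isomorphism $\mathcal T\to C(B;R)$.
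\end{lemma}
\begin{proof}
The open sets $B_j=\{(v,x)\in B: v\in O_j,\ x\not\perp L_j(v)\}$ cover $B$: take for $j$ the positive index of $f_v$. If $j=\min S$, then $\bigcap_{i\in S}B_i$ is the part of $B_j$ over $O_S$. Write $x=x'+x''$ with $x'\in L_j(v)$ and $x''\perp L_j(v)$. The quantity $f_v(x'+tx'')=f_v(x')+t^2f_v(x'')$ is positive at $t=0$ and $t=1$, hence in between. So $\bigcap_{i\in S}B_i$ deformation retracts to $\P(L_j)|_{O_S}$. Now compare $\mathcal T$ with the Mayer--Vietoris complex of the cover $\{B_j\}$.
\end{proof}

\section{Intersections}

In this section $R=\Z_2$, the set $V$ is open in $\R^k$, and $f$ is a generic polynomial family. This covers every system of inequalities. We use compact semialgebraic chains. An $i$-chain is a compact semialgebraic set of dimension at most $i$, taken up to sets of smaller dimension, and $|c|$ denotes its support. These chains compute singular homology. For triangulation and Hardt's triviality theorem we refer to \cite[Ch.~9]{BCR}.

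For open $U\subset V$, let $I^j_i(U)$ consist of the $i$-chains $c$ in $U$ such that
$$
\dim(|c|\cap\Sigma_j^r)\le i-\kappa_r,\quad \dim(|\partial c|\cap\Sigma_j^r)\le i-1-\kappa_r\qquad\text{for all }r\ge1. \eqno(2)
$$
A set of negative dimension is empty. Nothing is required of the position of $c$ with respect to $\Sigma_{j-1}$.

\begin{lemma}
The inclusion of $I^j(U)$ into the complex of all chains in $U$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $c$ be an $i$-chain with $\partial c\in I^j(U)$, and let $w\in\R^k$ be small. Let $c'$ be the sum of the translate $c+w$ and the trace of $\partial c$ under the translations by $tw$, $0\le t\le1$. Then $\partial c'=\partial c$, and $c+c'$ bounds the trace of $c$.

The set of triples $(x,t,w)$ with $x\in|\partial c|$, $t>0$ and $x+tw\in\Sigma^r_j$ has dimension at most $i+k-\kappa_r$. So its fiber over a generic $w$ has dimension at most $i-\kappa_r$. The same count applies to the translate, and the case $t=0$ is covered by the assumption on $\partial c$. Thus $c'\in I^j(U)$. This gives both surjectivity and injectivity in homology.
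\end{proof}

Let $c\in I^j_i(U)$. At a generic point of the $(i-2)$-dimensional part of $|c|\cap\Sigma_j$, the normal link of this set in $c$ is a 1-cycle in $D_j$. Give the point the multiplicity equal to the value of $w_1(L_j)$ on that cycle, and call the resulting $(i-2)$-chain $\ell_jc$. It is the usual intersection of $c$ with $\Sigma_j$, because $w_1(L_j)$ is the linking number with $\Sigma_j$ \cite[Prop.~2]{Ag11}.

Let $\Psi_jc$ be the closure of $\P(L_j)|_{|c|\cap D_j}$. It is a chain of dimension $i+j-1$ in $V\times\P^N$, and it depends linearly on $c$.

\begin{lemma}
The map $\ell_j$ is a chain map $I^j(U)\to I^{j+1}(U)$. We have $\ell_{j+1}\ell_j=0$ and
$$
\partial\Psi_jc=\Psi_j\partial c+\Psi_{j+1}\ell_jc. \eqno(3)
$$
\end{lemma}
\begin{proof}
Since $\Sigma_j\cap\Sigma^r_{j+1}=\Sigma_j^{r+1}$ and $\kappa_{r+1}\ge\kappa_r+2$, the chain $\ell_jc$ satisfies the first condition in (2) for the index $j+1$. So $\Psi_{j+1}\ell_jc$ is defined.

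The chain $z=\partial\Psi_jc+\Psi_j\partial c$ has dimension $i+j-2$ and lies over $|c|\cap\Sigma_j$. Over $\Sigma_j^r\cap D_{j+r}$ the support of $\Psi_jc$ is contained in $\P(L_{j+r})$. Its dimension there is at most $i-\kappa_r+j+r-1$, which is less than $i+j-2$ for $r\ge2$. Therefore $z$ is determined by its part over generic points of the $(i-2)$-dimensional part of $|c|\cap\Sigma_j$. These points lie in $D_{j+1}\setminus|\partial c|$.

By Hardt triviality we may pass to a normal slice at such a point $v$. So assume that $i=2$ and that $c$ is a small cone with vertex $v$ over a 1-cycle $\gamma\subset D_j$. Trivialize $L_{j+1}$ near $v$. Then $z$ is a $j$-cycle in $\P(L_{j+1}(v))=\P^j$, homologous to the projection of $\Psi_j\gamma$. The degree of this projection is the number of points of $\gamma$ at which the hyperplane $L_j$ contains a given generic vector. This number is $w_1(L_{j+1}/L_j)[\gamma]=w_1(L_j)[\gamma]$, which proves (3).

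Take the boundary of (3) and use (3) for $\partial c$. We get $\partial\Psi_{j+1}\ell_jc=\Psi_{j+1}\ell_j\partial c$, so $\partial\ell_jc=\ell_j\partial c$ over $D_{j+1}$. The remaining set $|c|\cap\Sigma_j^2$ has dimension at most $i-5$ and supports no nonzero chain of dimension $i-3$ or $i-4$. Hence $\partial\ell_jc=\ell_j\partial c$ everywhere, $\ell_jc\in I^{j+1}(U)$, and $\ell_{j+1}\ell_jc=0$.
\end{proof}

Clearly $\ell_j$ maps $I^j(V^j)$ into $I^{j+1}(V^{j+1})$. We place $I^j_i$ in degree $i+j-1$ and call $I^j$ the $j$-th \emph{row}.

\begin{theorem}
The map $\Psi=\bigoplus\Psi_j$ is a quasi-isomorphism from the complex
$$
\bigoplus_{j=1}^nI^j(V)/I^j(V^j),\qquad d=\partial+\ell,
$$
to the chain complex of the pair $(V\times\P^N,B)$.
\end{theorem}
\begin{proof}
For open $U\subset D_j$, the sum $\K^j(U)=\bigoplus_{a\le j}I^a(U)$ is a subcomplex, and $\Psi$ maps it to chains of $\P(L_j)|_U$. Suppose that $U$ is convex and nonempty. By Lemma 2, a point $v$ with simple spectrum, taken once in each row, gives a basis of the homology of $\K^j(U)$. The images $\P(L_a(v))$, $a\le j$, form a basis of the homology of $\P(L_j)|_U$. So $\Psi$ is a quasi-isomorphism for convex $U$.

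By Lemma 2 each row, and hence $\K^j$, has Mayer--Vietoris sequences. Passing to finite unions of convex sets and then to direct limits, we get the same conclusion for all $U\subset D_j$. In particular, $\K^n(V)$ computes the homology of $V\times\P^N$.

The subcomplex $\K^+=\bigoplus_jI^j(V^j)$ is mapped to chains in $B$, since $f\ge\lambda_j$ on the support of $\Psi_jc$. The $j$-th row of the complex $\mathcal T$ of Lemma 1 is the Mayer--Vietoris complex of the cover $\{O_i\}_{i\ge j}$ of $V^j$. By Lemma 2, the map $\mathcal T\to\K^+$ is a quasi-isomorphism on every row, hence a quasi-isomorphism. By Lemma 1, $\K^+$ computes the homology of $B$. The five lemma finishes the proof.
\end{proof}

\section{Twisting Cochains}

Now $R$ and $f$ are arbitrary. Let $\rho_j(\theta)$ be the rotation of the plane $(x_j,x_{j+1})$ through the angle $\theta$. Let $e_1=(1,0,\ldots,0)$, and let $e_{j+1}$ be the oriented hemisphere swept out by $[0,\pi]\times e_j$ under $\rho_j$. The cellular complex of $\P^N$ is
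$$
G=\bigoplus_{j=1}^nRe_j,\qquad\deg e_j=j-1,\qquad\partial e_{j+1}=(\tau_j-1)e_j,\qquad\tau_j=(-1)^{j-1}\tau.
$$
Let $G^j$ be the span of $e_1,\ldots,e_j$. The reflection in the coordinate $x_i$ multiplies $e_j$ by $-1$, $\tau_j$ or $1$ according as $i<j$, $i=j$ or $i>j$.

Triangulate the sphere as a cross-polytope, with vertices ordered by the number of their coordinate. This embeds $G$ in $C(\P^N;R)$, compatibly with the action of the diagonal orthogonal matrices.

For $m\in\Z$, define $\eta_{j,m}:G\to G$ by
$$
\eta_{j,m}e_j=\bigl(\lceil m/2\rceil+\lfloor m/2\rfloor\tau_j\bigr)e_{j+1},\qquad\eta_{j,m}e_i=0\quad(i\ne j).
$$
The matrix $\rho_j(\pi)$ multiplies $e_j$ and $e_{j+1}$ by $\tau_j$ and fixes the other generators. Hence $\eta_{j,m}e_j$ is the cellular chain swept out by $e_j$ as $\theta$ runs from $0$ to $m\pi$, and
$$
\partial\eta_{j,m}+\eta_{j,m}\partial=\rho_j(m\pi)-1. \eqno(4)
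$$

For each $v\in V$ choose an orthogonal matrix $g_v$ whose columns are ordered eigenvectors of $f_v$. No continuity is required. Let $\sigma$ be a singular simplex of $V$ with vertices $v_0,\ldots,v_k$. We call $j$ a \emph{gap} of $\sigma$ if $\sigma$ lies in $D_j$, and we call $\sigma$ \emph{simple} if every $j$ is a gap.

On a simple edge, continuation of $g_{v_1}$ back to $v_0$ gives $g_{v_0}T$ with $T$ diagonal. We call $T$, acting on $G$, the \emph{transport}.

A triangle is \emph{elementary} if its edges are simple and every index, except possibly one index $j$, is a gap. On such a triangle choose a continuous orthonormal frame $\gamma$ with $\gamma(v_0)=g_{v_0}$ whose columns other than $j,j+1$ are the corresponding eigenvectors. The eigenframe $g_{v_0}$, continued along the loop $v_0\to v_2\to v_1\to v_0$, has the form $\gamma\rho_j(\theta)$, where $\theta$ runs from $0$ to some $m\pi$. The integer $m$ does not depend on $\gamma$. The transports along the three edges satisfy
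$$
T_{01}T_{12}=\rho_j(m\pi)T_{02}. \eqno(5)
$$

A \emph{twisting cochain} of $f$ assigns to every singular $k$-simplex $\sigma$ an $R$-linear map $\phi(\sigma):G\to G$ of degree $k-1$, subject to four conditions.
\begin{itemize}
\item[(a)] $\phi(\sigma)G^j\subset G^j$ for every gap $j$ of $\sigma$.
\item[(b)] $\Omega(\sigma):=\phi(\partial\sigma)+\sum_{p=0}^k(-1)^p\phi(\sigma_{0\ldots p})\phi(\sigma_{p\ldots k})=0$.
\item[(c)] On a vertex, $\phi=\partial$. On an edge, $\phi=1-T$, where $T$ is a quasi-isomorphism of $G^j$ for every gap $j$, and $T$ is the transport if the edge is simple.
\item[(d)] On an elementary triangle, $\phi=\eta_{j,m}T_{02}$.
\end{itemize}
For an elementary triangle, (b) follows from (4) and (5). By (a), if $k\ge2$, then $\phi(\sigma)e_i=0$ unless $\sigma$ meets each of $\Sigma_i,\ldots,\Sigma_{i+k-2}$. The geometry enters only through the gaps, the transport and the integers $m$. The remaining values of $\phi$ are any solution of the equations.

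On $\K(V)=C(V;\Z)\otimes G$ put
$$
d(\sigma\otimes x)=\partial\sigma\otimes x+\sum_{p=0}^k(-1)^p\sigma_{0\ldots p}\otimes\phi(\sigma_{p\ldots k})x.
$$
A direct expansion, which does not use (b), gives
$$
d^2(\sigma\otimes x)=\sum_{p=0}^k\sigma_{0\ldots p}\otimes\Omega(\sigma_{p\ldots k})x. \eqno(6)
$$
So $d^2=0$. By (a), $\K^j(U)=C(U;\Z)\otimes G^j$ is a subcomplex for $U\subset D_j$. We set $\K^+=\sum_j\K^j(O_j)$.

\begin{theorem}
Twisting cochains exist. Let $\phi$ be any twisting cochain of a generic family $f$, or the pull-back of any twisting cochain of $\Q$ by an arbitrary continuous map $f:V\to\Q$. Then there is a chain homotopy equivalence
$$
\Psi:\K(V)/\K^+\longrightarrow C(V\times\P^N,B;R),
$$
compatible with restriction to subspaces of $V$.
\end{theorem}

Compatibility gives the groups of pairs $W\subset V$ as well. Together with (1), the theorem computes the integral cohomology of the set of solutions of any system, both in $\P^N$ and in $S^N$.

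For a $k$-simplex $\sigma$, put $A(\sigma)=C(\Delta^k\times\P^N;R)$. For a gap $j$, let $A^j(\sigma)\subset A(\sigma)$ be the chains of $\P(\sigma^*L_j)$. This complex has no homology in degrees $\ge j$.

Consider collections of $R$-linear maps $\psi(\sigma):G\to A(\sigma)$ with $\psi(\sigma)G^j\subset A^j(\sigma)$ for all gaps $j$. For a face $\sigma'$ of $\sigma$, write $\Psi(\sigma'\otimes x)=\psi(\sigma')x$, regarded as an element of $A(\sigma)$. Call $\psi$ a \emph{realization} of $\phi$ if $\psi(\sigma)$ has degree $k$,
$$
\partial\psi(\sigma)x=\Psi d(\sigma\otimes x), \eqno(7)
$$
and $\psi(v):G^j\to A^j(v)$ is a quasi-isomorphism for every vertex $v$ and each of its gaps $j$. Realizations pull back under continuous maps.

\begin{lemma}
If $\phi$ has a realization, then the conclusion of Theorem 2 holds.
\end{lemma}
\begin{proof}
Pushing $\psi(\sigma)x$ forward by $\sigma\times\mathrm{id}$ gives chain maps $\Psi:\K^j(U)\to C(\P(L_j)|_U;R)$.

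First work over a single simplex $\sigma$ with gap $j$. By (b) and (c), $H(G^j)$ is a local system on $\Delta^k$. So the twisted complex spanned by the faces of $\Delta^k$ has the homology of a vertex, and so does $A^j(\sigma)$. Thus $\Psi$ is a quasi-isomorphism over a simplex. By induction on skeleta, it is one over the geometric realization of the singular complex of $U$. This space is weakly equivalent to $U$, so Lemma 1 applies.

The complexes $\K^j(O_j)$ are spanned by subsets of one basis, and their intersections are the $\K^{\min S}(O_S)$. Hence $\mathcal T\to\K^+$ is a quasi-isomorphism, and so is $\K^+\to C(B;R)$. Now apply the five lemma. A quasi-isomorphism of free complexes that are bounded below is a homotopy equivalence.
\end{proof}

\section{Obstructions}

It remains to construct realizations. On a simple simplex, let $\gamma$ be the continuous eigenframe with $\gamma(v_k)=g_{v_k}$. Define $\psi(\sigma)x$ as the image of $\Delta^k\times x$ under $(t,y)\mapsto(t,\gamma(t)y)$. For such a simplex, (a) forces $\phi=0$ on the faces of dimension at least 2. Then (7) is the formula for the boundary of a product. We keep this choice throughout.

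\begin{lemma}
This $\psi$ extends to every elementary triangle so that (7) holds.
\end{lemma}
\begin{proof}
We define $\psi(\sigma)e_i$ by induction on $i$. The chain $\Psi d(\sigma\otimes e_i)$ is a cycle of degree $i$. If $i$ is a gap, this cycle lies in $A^i(\sigma)$ and bounds there. So only the exceptional index $i=j$ matters. In that case the cycle is
$$
\psi(\sigma_{12})e_j-\psi(\sigma_{02})e_j+\psi(\sigma_{01})T_{12}e_j+\psi(v_0)\eta_{j,m}T_{02}e_j+\psi(\sigma)\partial e_j .
$$
The map $(t,y)\mapsto\gamma(t)^{-1}y$ identifies the homology of $A^{j+1}(\sigma)$ with that of $\P^j$. Also, $H_j(\P^j;R)$ injects into $H_j(\P^j,\P^{j-1};R)=Re_{j+1}$. We compute the class of our cycle in the last group.

The fifth term lies in $\P^{j-2}$ and contributes nothing. The three frames used on the edges are $\gamma\rho_j(\theta)T_{02}$, once the factor $T_{12}$ is included in the third. Hence the first three terms sweep out $T_{02}e_j$ as $\theta$ runs from $m\pi$ back to $0$. They contribute $-\eta_{j,m}T_{02}e_j$, which cancels the fourth term.
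\end{proof}

\begin{lemma}
Every family has a twisting cochain that admits a realization.
\end{lemma}
\begin{proof}
This is Brown's induction, carried out so as to respect the gaps. Put $\psi(v)=g_v$ on all vertices. On simple simplices and elementary triangles use the values given above. On the other simplices we define $\phi(\sigma)e_i$ and $\psi(\sigma)e_i$ by induction on $\dim\sigma$, and then on $i$.

Let $j$ be the first gap of $\sigma$ with $j\ge i$. Let $y$ be the expression $d(\sigma\otimes e_i)$ without its unknown term $v_0\otimes\phi(\sigma)e_i$. By (6), $dy=v_0\otimes w$ with $w\in G^j$. Here $\partial w=0$, and $\psi(v_0)w=\partial\Psi y$ bounds in $A^j(\sigma)$.

Since $\psi(v_0):G^j\to A^j(\sigma)$ is a quasi-isomorphism, there is $b\in G^j$ with $\partial b=-w$. Changing $b$ by a cycle, we make the cycle $\Psi y+\psi(v_0)b$ a boundary in $A^j(\sigma)$. Put $\phi(\sigma)e_i=b$, and let $\psi(\sigma)e_i$ be a chain with that boundary.

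For an edge, (7) says that $\psi(v_1)$ is homotopic to $\psi(v_0)T$ on $G^j$ for each gap $j$. This gives (c).
\end{proof}

\begin{lemma}
Every twisting cochain of a generic family admits a realization.
\end{lemma}
\begin{proof}
With $\phi$ fixed, (7) is a linear equation. Let $\mathcal C^s$ be the module of gap-preserving collections $\psi$ with $\deg\psi(\sigma)=\dim\sigma-s$. Give $\mathcal C$ the differential $\nabla\psi=\partial\Psi-(-1)^s\Psi d$. We need a cocycle of degree 0.

Let $X_a$ be the set of simplices for which at most $a$ indices are not gaps. It is closed under taking faces, and our cocycle is already defined on $X_0$. The obstruction to extending it from $X_{a-1}$ to $X_a$ lies in $H^1$ of the relative complex. That complex is the product of complexes $\mathcal C_J$, indexed by the sets $J\ni n$ with $n-a$ elements. Here $\mathcal C_J$ consists of the collections supported on simplices whose set of gaps is exactly $J$.

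Fix $J$ and put $D_J=\bigcap_{j\in J}D_j$. Let $Z_J\subset D_J$ be the closed submanifold of points whose set of gaps is exactly $J$, and let $m$ be the largest multiplicity of an eigenvalue on $Z_J$. For $\sigma$ in $D_J$, let $\mathcal H(\sigma)$ be the complex of graded maps $G\to A(\sigma)$ that send $G^j$ to $A^j(\sigma)$ for all $j\in J$.

Filter $G$ by the $G^i$. The quotients of the induced filtration of $\mathcal H(\sigma)$ are $\operatorname{Hom}(Re_i,A^j(\sigma))$, where $j$ is the first element of $J$ with $j\ge i$. Their homology lies in degrees at most $j-i\le m-1$. Hence $H_t(\mathcal H(\sigma))=0$ for $t\ge m$. By (b) and (c), these groups form local systems $H_t(\mathcal H)$ on $D_J$.

The simplices of $D_J$ that have a further gap are the small simplices of an open cover of $D_J\setminus Z_J$. So filtering $\mathcal C_J$ by the dimension of simplices gives a spectral sequence
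$$
H^k\bigl(D_J,D_J\setminus Z_J;H_t(\mathcal H)\bigr)\Longrightarrow H^{k-t}(\mathcal C_J).
$$
It converges because the filtration is complete and only finitely many $t$ occur. By the Thom isomorphism, the left side vanishes for $k<\operatorname{codim}Z_J$. Thus $H^s(\mathcal C_J)=0$ for $s<\operatorname{codim}Z_J-m+1$.

Let $a\ge2$. Then either $m\ge3$ or there are at least two double eigenvalues on $Z_J$. In both cases $\operatorname{codim}Z_J-m+1\ge3$, and there is no obstruction.

Let $a=1$. Then $\operatorname{codim}Z_J=m=2$, and
$$
H^1(\mathcal C_J)=H^2\bigl(D_J,D_J\setminus Z_J;H_1(\mathcal H)\bigr).
$$
By the Thom isomorphism, a class in this group vanishes if it vanishes on small triangles normal to $Z_J$. These triangles are elementary, so the obstruction is zero by Lemma 5.

Finally, every point $v$ is joined to a point with simple spectrum by an edge having all the gaps of $v$. Equation (7) for this edge, together with (c), shows that $\psi(v)$ is a quasi-isomorphism on $G^j$ for each of these gaps.
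\end{proof}

Lemmas 4, 6 and 7 prove Theorem 2.

\section{The Spectral Sequence}

From now on $R=\Z_2$. Then $\partial=0$ on $G$, and $T=1$ on every edge. A twisting cochain is a collection of cochains $l^{a,b}\in C^{b-a+2}(V)$, $1\le a\le b\le N$, defined by $\phi(\sigma)e_a=l^{a,b}(\sigma)e_{b+1}$. Condition (a) says that $l^{a,b}$ vanishes on each of $D_a,\ldots,D_b$. Condition (b) reads
$$
\delta l^{a,b}=\sum_{a\le c<b}l^{c+1,b}\smile l^{a,c}. \eqno(8)
$$
Condition (d) holds if $l^j=l^{j,j}$ represents the coboundary of $w_1(L_j)$ in $H^2(V,D_j)$, that is, the class of $\Sigma_j$.

For a generic family, in particular on $\Q$, any such cocycles $l^j$ can be completed recursively to a solution of (8). Indeed, if $r=b-a+1\ge2$, the right side of (8) is a cocycle of degree $r+2<\kappa_r$ relative to the complement of $\Sigma_a^r$, so it is a relative coboundary.

Consider the complex dual to $\K(V)/\K^+$. Its row $j$ consists of the cochains vanishing on $O_j,\ldots,O_n$, and it computes $H^\cdot(V,V^j)$. For $\xi$ in row $j+1$ we have
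$$
d\xi=\delta\xi+\sum_{a\le j}\xi\smile l^{a,j},
$$
where the term with index $a$ lies in row $a$.

The filtration by the degree of cochains gives a spectral sequence with $E^2_{i,j}=H^i(V,V^{j+1})$. A class $[\xi_0]\in E^2_{i,j}$ survives to $E^r$ if there are $\xi_s$ in the rows $j+1-s$, $1\le s\le r-2$, with $\delta\xi_s=\sum_{t<s}\xi_t\smile l^{j+1-s,\,j-t}$. Then
$$
d_r[\xi_0]=\Bigl[\,\sum_{t\le r-2}\xi_t\smile l^{j+2-r,\,j-t}\Bigr]. \eqno(9)
$$
This is the Massey product $\langle\xi_0,l^j,\ldots,l^{j-r+2}\rangle$, formed with the defining system (8).

The complex of Theorem 1 has an analogous homological spectral sequence. There one solves $\partial c_s=\ell c_{s-1}$ in the successive rows, and
$$
d_r[c_0]=[\ell c_{r-2}]. \eqno(10)
$$

{\bf Remark.} Let $V$ be compact and suppose that $f$ has no triple eigenvalues, as for generic families with $\dim V\le4$. Pull back the $l^{a,b}$ from $\Q$. A small simplex meets no two consecutive $\Sigma_j$, so $l^{a,b}$ vanishes on it for $a<b$. On transversal triangles, $l^j$ is the intersection number with $\Sigma_j$. Restriction to small transversal simplices does not change $E^2$, and it gives the differential $\delta+l^j$ of \cite{Ag}. In \cite{Ag} the rows are taken relative to thickenings of the $V^j$. Such rows are included in ours, and the inclusion is an isomorphism on $E^2$.

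\medskip
Let $V$ be a locally finite polyhedron. Suppose that $\varepsilon>0$ is such that the inclusions
$$
\{\lambda_j\ge\varepsilon\}\subset\{\lambda_j>t\}\subset V^j,\qquad0<t<\varepsilon, \eqno(11)
$$
induce isomorphisms in \v Cech cohomology for all $j$. By Hardt triviality, this holds for small $\varepsilon$ if $V$ and $f$ are semialgebraic. It also holds for compact families in general position in the sense of \cite{Ag}, by the flow constructed in \cite[Lemmas 3, 4]{Ag}. As in \cite{AgLe}, let $F^r$ be the Leray spectral sequence of the projection $\pi$ of the pair $(V\times\P^N,\{f\ge\varepsilon\})$ to $V$.

\begin{theorem}
For $r\ge2$ the spectral sequences $E^r$ and $F^r$ are isomorphic. This holds for the complexes of both Theorem 1 and Theorem 2. Thus all differentials of $F^r$ are given by (9) or, dually, by (10).
\end{theorem}
\begin{proof}
In each total degree, filtering by the degree of cochains is the same as filtering by rows. So, up to the numbering of pages, $E^r$ is the spectral sequence of the filtration by rows.

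The families $f-t$ have the same eigenvectors and the same sets $\Sigma_j^r$. Hence one differential and one map $\Psi$ serve for all of them. For open $U\subset V$, let $\mathcal N_t(U)$ be the dual of our complex for $(f-t)|_U$. Let $\mathcal N$ be the sheafification of $\varinjlim_{t\uparrow\varepsilon}\mathcal N_t$.

By Theorem 1 or 2, $\mathcal N_t(U)$ is quasi-isomorphic, naturally in $U$ and $t$, to the cochains of $U\times\P^N$ relative to $\{f>t\}$. For $U\ni v$ and $t<\varepsilon$, the sets $\pi^{-1}(U)\cap\{f>t\}$ form a base of neighborhoods of the compact set $\{v\}\times\{f_v\ge\varepsilon\}$. Comparing stalks, we see that $\mathcal N$ represents $R\pi_*(\Z_2)_{\{f<\varepsilon\}}$, where the subscript denotes extension by zero. In the same way, row $j$ of $\mathcal N$ represents the sheaf $(\Z_2)_{\{\lambda_j<\varepsilon\}}$ placed in degree $j-1$.

So the $j$-th quotient of the filtration of $\mathcal N$ by rows has cohomology sheaves only in degree $j-1$. This filtration is therefore quasi-isomorphic to the filtration by truncations, whose hypercohomology spectral sequence is by definition $F^r$.

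The natural map $\mathcal N_0(V)\to R\Gamma(V,\mathcal N)$ respects the filtrations. On row $j$ it induces the restriction $H^\cdot(V,V^j)\to H^\cdot(V,\{\lambda_j\ge\varepsilon\})$, which is an isomorphism by (11).
\end{proof}

\section{Uniqueness}

Let $M$ be a closed manifold of dimension $\nu$, and let $\A\subset C^\infty(M)$ be a finite-dimensional vector space. In this section a family is a smooth map $f:V\to\A$, where $V$ is a compact manifold with corners. It is \emph{regular} if at each zero of $f$ on $V\times M$ there is a tangent vector, not pointing out of $V\times M$, along which $f$ has positive derivative. Regularity is a $C^1$-open condition.

Following \cite[Section 4]{Ag}, a \emph{cohomology theory} is a contravariant functor $h^\cdot(f_V,f_W)$ on pairs of regular families, with values in graded $\Z_2$-vector spaces. It has natural exact sequences of pairs and satisfies three axioms.
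\begin{itemize}
\item \emph{Excision.} If the interiors of $V_1,V_2$ cover $V$ and all four families are regular, then $h(f_V,f_{V_2})\to h(f_{V_1},f_{V_1\cap V_2})$ is an isomorphism.
\item \emph{Homotopy.} If a pair of families over $[0,1]\times(V,W)$ is regular on every slice, then restriction to each slice is an isomorphism.
\item \emph{Point.} $h(f_{\{v\}})\cong H^\cdot(M,\{f_v>0\})$.
\end{itemize}
One such theory is $H_\A(f)=H^\cdot(V\times M,\{f>0\})$; see \cite[Sections 2, 4]{Ag}.

\begin{theorem}
Suppose there is an embedding $\iota:M\to\R^L$ such that $\A$ contains the constants, the components of $\iota$, and $|\iota|^2$. Then for every cohomology theory there is a natural isomorphism $h(f)\cong H_\A(f)$. The groups of pairs are isomorphic as well.
\end{theorem}

For $\A=\Q$ take $\iota(x)=xx^T$, for which $|\iota|^2=1$. So every way of completing the construction of \cite{Ag} that satisfies the axioms yields $H_\Q$.

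Let $\A_+$ be the set of positive functions in $\A$. Let $\A_-$ be the set of functions whose only critical point with nonpositive value is a nondegenerate minimum with negative value. Both sets are open.

\begin{lemma}
On pairs of families in $\A_+$ we have $h=0$. On pairs of families in $\A_-$ there is a natural isomorphism $h^i(f_V,f_W)\cong H^{i-\nu}(V,W)$.
\end{lemma}
\begin{proof}
All families and homotopies in $\A_\pm$ are regular. A map of pairs $u:(V',W')\to(V,W)$, together with a homotopy from $f'$ to $f\circ u$ in $\A_\pm$, induces a map $h(f_V,f_W)\to h(f'_{V'},f'_{W'})$. By the homotopy axiom, this map depends only on the homotopy class of the data.

Finite simplicial pairs and triads are homotopy equivalent to smooth ones, by taking regular neighborhoods in Euclidean space. For a triad, first pass to the double mapping cylinder, so that the interiors overlap. Thus $h$ extends to finite simplicial pairs mapped to $\A_\pm$, with exactness, excision and homotopy invariance.

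The group of a point is zero for $\A_+$. For $\A_-$ the set $\{f_v\le0\}$ is a disc, so the group is $\Z_2$ in degree $\nu$. The uniqueness argument of Eilenberg and Steenrod \cite[Ch.~III]{ES}, by the skeletal filtration, now identifies $h$ with simplicial cohomology with coefficients in the local system of the point groups. This system is constant because $\Z_2$ has no nontrivial automorphisms.
\end{proof}

Call a regular family \emph{shallow} if each $f_v$ has at most one critical point with nonpositive value, and this point is a nondegenerate minimum. For quadratic forms this means that $\lambda_N>0$.

\begin{lemma}
Any two theories are naturally isomorphic on shallow families.
\end{lemma}
\begin{proof}
The function $\mu(v)=\min f_v$ is smooth near $\{\mu\le0\}$. Choose $0<a<b$ so that $f+t$ is regular for $0\le t\le b$ and $-a,-b$ are regular values of $\mu$ on every face of $V$. Put $V_1=\{\mu\le-a\}$ and $V_2=\{\mu\ge-b\}$.

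The family $f+t$ is regular on $V_2$ for all $t\ge0$. Indeed, if $x$ is a critical zero of $f_v+t$, then $x$ is the minimum of $f_v$ and $t=-\mu(v)\le b$. Some vector pointing into $V$ then increases $\mu$, and this vector also points into $V_2$.

For $t>b$ this family is positive, so $h(f_{V_2})=0$. Since $f(V_1)\subset\A_-$, we get
$$
h^i(f)\cong h^i(f_V,f_{V_2})\cong h^i(f_{V_1},f_{V_1\cap V_2})\cong H^{i-\nu}(V_1,V_1\cap V_2).
$$
The last group does not depend on the theory. These isomorphisms commute with the inclusions obtained by changing $a$ or $b$. They also commute with maps of families, for which we use common values of $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
We reduce an arbitrary regular family to a shallow one. The homotopy axiom allows us to replace $f$ by $\varepsilon f$ with $\varepsilon>0$ small. In particular, we may assume $f>-1$. Put $r=1+\max|\iota|$.

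First consider the family $f+t^2$ on $V\times[-r,r]$. Choose a small $\alpha>0$ so that $f+c$ is regular for $0\le c\le\alpha^2$. Cover the parameter space by $V_1=V\times[-r,\alpha]$ and $V_2=V\times[-\alpha,r]$.

On $V_2$ the homotopy $f+(t+s)^2$, $0\le s\le2r$, is regular. There are no zeros at $t=r$. Where $t+s>0$ we can increase $t$, and where $t+s\le0$ we use the choice of $\alpha$. The homotopy ends at a positive family, so the cohomology over $V_2$ vanishes. By symmetry it vanishes over $V_1$. On $V_1\cap V_2$ the homotopy $f+st^2$, $0\le s\le1$, is regular. Exactness and excision now give $h^{i+1}(f+t^2)\cong h^i(f)$. Repeating this $L$ times, we obtain
$$
h^i(f)\cong h^{i+L}(f+|y|^2),\qquad y\in[-r,r]^L.
$$

Next consider the families
$$
g^s_{(v,y)}(x)=f_v(x)+|y-s\,\iota(x)|^2,\qquad0\le s\le1.
$$
They take values in $\A$, and they are positive when $y$ is on the boundary of the cube. At a zero where regularity fails, the derivative in $y$ must vanish, so $y=s\,\iota(x)$. The added term then vanishes to second order, and $f$ itself fails to be regular at $(v,x)$. Hence the homotopy is regular, and $h^i(f)\cong h^{i+L}(g^1)$.

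If $\varepsilon$ is small enough, $g^1$ is shallow. Indeed, $g^1\le0$ forces $|y-\iota(x)|$ to be small. For fixed $(v,y)$, all such $x$ lie in a small geodesic ball of $M$. On this ball the Hessian of $|y-\iota(x)|^2$ is uniformly positive definite, and so is that of $g^1$.

Applying Lemma 9 to $g^1$ gives $h(f)\cong H_\A(f)$. Every step commutes with maps of families when common constants are used. The result does not depend on $\alpha$, by inclusion. It does not depend on $\varepsilon$, by naturality for the family $\varepsilon f$ over $[\varepsilon_1,\varepsilon_2]\times V$. The exact sequence of a pair then determines the dimensions of the relative groups.
\end{proof}

\section{Two Examples}

We first prove the Proposition from the Introduction. General position there means membership in the complexes $I^j$. Put $z_0=z\in I^j(V)$. By Lemma 2, we can successively choose $c_s\in I^{j+s}(V)$ with $\partial c_s=z_s$ and put $z_{s+1}=\ell_{j+s}c_s$, for $0\le s<r$. By Lemma 3 the $z_s$ are cycles, and by (3) all the cycles $\Psi_{j+s}z_s$ are homologous.

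Let $t$ generate $H^1(\P^N)$, and evaluate $t^{j+r-1}$ on these cycles. On $\Psi_jz=\P(L_j)|_z$ we get the degree $r$ part of $w(L_j)^{-1}=w(L_j^\perp)$, evaluated on $z$. The cycle $\Psi_{j+r}z_r$ has one copy of $\P^{j+r-1}$ over each point of $z_r$, so on it we get the parity of $z_r$. This proves the Proposition.

\medskip
The second example shows why the complex of \cite{Ag} has to be amended. In \cite[Section 5]{Ag} a simplex is \emph{adapted} if it is small, its faces are transversal to the strata of multiple eigenvalues, and no 4-dimensional face meets two consecutive $\Sigma_j$. It is asserted there that adapted simplices compute singular cohomology.

Let $V$ be the 5-dimensional unit ball of traceless forms on $\R^3$, and let $f_v=v-2|x|^2$. Then $V\setminus0=D_1\cup D_2$, and each $D_j$ is homotopy equivalent to $\P^2$. The intersection $D_1\cap D_2$ is homotopy equivalent to the flag manifold, which is the quotient of $S^3$ by a group of order 8. The Mayer--Vietoris map $H_4(V\setminus0)\to H_3(D_1\cap D_2)$ is injective.

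Let $\sigma$ be an adapted 5-simplex. Each of its facets lies in $D_1$ or in $D_2$. If all lie in the same set, then $\partial\sigma$ bounds there. Otherwise $\partial\Delta^5$ is the union of two 4-balls, mapped to $D_1$ and $D_2$, which meet in a 3-sphere. The map of this sphere to $D_1\cap D_2$ lifts to the universal cover, so its degree is divisible by 8. In both cases $[\partial\sigma]=0$ in $H_4(V\setminus0;\Z_2)$.

On the other hand, a fine generic triangulation of a sphere around the origin is an adapted 4-cycle that generates this group. It therefore bounds no adapted chain. So the adapted complex of the ball has nonzero cohomology in degree 4, and the formula for $E^2$ in \cite{Ag} fails for this family.

\section{Discussion}

The reason double eigenvalues suffice is a comparison of two rates of growth. When $r+1$ eigenvalues coincide, the fiber gains $r$ dimensions, while the base loses $r(r+3)/2$. A contribution to a boundary is possible only if the loss exceeds the gain by at most one, and this happens only for $r=1$.

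We have obtained the strict two-term differential only modulo 2. Over other rings, Theorem 2 gives closed formulas on simple edges and elementary triangles, and it shows that any completion of them gives the right answer. It gives no closed formula for the completion. We have also not described the multiplicative structure of the cohomology of the set of solutions.

\end{document}
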